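# The converse of the Andreotti–Grauert theorem fails with any linear loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $q$-positive line bundle is $q$-ample, and Ottem showed that the converse is false. We show that there is no constant $C$ for which $q$-ample implies $Cq$-positive. For every $q\ge2$ we construct a $q$-ample line bundle on a smooth projective toric variety such that the curvature of every metric has more than $\frac16q^{\log 6/\log 5}$ negative eigenvalues at some point. A second construction gives $q$-ample line bundles on $n$-folds that are not even $(n-2)$-positive, whenever $3\le n\le 2q+1$. For $q\le n-1$ this last conclusion is optimal.

## 1. Introduction

Varieties are complex and projective, and metrics are smooth and Hermitian. Let $L$ be a line bundle on a smooth $n$-fold $X$.

* $L$ is **$q$-ample** if, for every coherent sheaf $\mathcal F$, we have $H^i(X,\mathcal F\otimes L^m)=0$ for $i>q$ and $m\gg0$.
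* $L$ is **$q$-positive** if it has a metric $h$ whose curvature $\Theta_h=-\sqrt{-1}\,\partial\bar\partial\log h$ has at least $n-q$ positive eigenvalues at every point.

Andreotti and Grauert [AG] proved that $q$-positive implies $q$-ample. Demailly, Peternell and Schneider [DPS] asked whether the converse holds.

### Previous results

The converse holds for $q=0$, and trivially for $q\ge n$. Matsumura [Ma] proved it on surfaces and for semiample line bundles. Yang [Ya] proved it for $q=n-1$.

Ottem [Ot, §10] gave counterexamples for $\frac n2-1<q<n-2$ and for $(n,q)=(4,1)$. Products with projective spaces extend these to $1\le q\le n-3$. His proof shows that his examples are not even $(n-3)$-positive. Taking $n=2q+1$, this shows that $q$-ample does not imply $(2q-2)$-positive for $q\ge2$.

Recently Du and Xie [DX] disproved Griffiths' conjecture on ample vector bundles. Adapting their strategy, Liu and Wan [LW] found ample rank-two bundles $E$ on Hirzebruch surfaces such that $\mathbb P(\mathcal O\oplus E)\setminus\mathbb P(\mathcal O)$ is not $2$-convex. Here and below, $\mathbb P$ parametrizes lines. It follows that the $1$-ample line bundle $\mathcal O_{\mathbb P(E)}(-1)$ is not $1$-positive, which settles the case $(n,q)=(3,1)$.

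To my knowledge these are the strongest results available. They leave open whether $q$-ample implies $2q$-positive.

### New results

Define
$$\nu(L)=\min_h\ \max_{x\in X}\ \#\{\text{negative eigenvalues of }\Theta_h(x)\}.$$
If $\nu(L)\ge p$, then $L$ is not $(p-1)$-positive.

**Theorem A.** *For integers $j,s\ge1$, put*
$$n=6^js-1,\qquad q=5^js-\frac{5^j+1}{2},\qquad p=n-\frac25(6^j-1).$$
*There is a $q$-ample line bundle $L$ on a smooth projective toric $n$-fold with $\nu(L)\ge p$.*

For $s=1$, the first triples $(n,q,p)$ are $(5,2,3)$, $(35,12,21)$, $(215,62,129)$ and $(1295,312,777)$.

**Corollary A.** *Let $\gamma=\log6/\log5=1.113\ldots$*

1. *For every $q\ge2$ there is a $q$-ample line bundle $L$ on a smooth projective toric variety with $\nu(L)>q^\gamma/6$. In particular, there is no constant $C$ such that $q$-ample implies $Cq$-positive.*
2. *For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for every $n$, some smooth projective toric $n$-fold carries a $\lfloor\varepsilon n\rfloor$-ample line bundle $L$ with $\nu(L)\ge n-C_\varepsilon$.*

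The second theorem is stronger when $q$ is small or $q\ge (n-1)/2$.

**Theorem B.** *For all $n\ge3$ and $q\ge1$ there is a $q$-ample line bundle $L$ on a smooth projective $n$-fold with $\nu(L)\ge\min(2q,n-1)$.*

If $q\le n-1$, every $q$-ample line bundle is $(n-1)$-ample, hence $(n-1)$-positive by Yang's theorem. Theorem B therefore gives the following.

**Corollary B.** *Let $n\ge3$ and $0\le q\le n-1$.*

1. *The implication "$q$-ample $\Rightarrow$ $q$-positive" holds on all smooth projective $n$-folds if and only if $q=0$ or $q=n-1$.*
2. *If $q\ge(n-1)/2$, the least $p$ such that "$q$-ample $\Rightarrow$ $p$-positive" holds on all smooth projective $n$-folds is $p=n-1$.*

### Methods

For Theorem A we attach line bundles to a squarefree monomial ideal $I$. Their partial ampleness is controlled by the projective dimension of $I$ over $\mathbb C$, while Betti numbers of $I$ over any field bound $\nu$ from below (Theorem 5). The idea of detecting torsion by Morse theory is Ottem's. We amplify the difference between characteristics $0$ and $2$ by repeatedly substituting Reisner's ideal [Re] into itself. Amplification by composition is familiar from the theory of Boolean functions [NS].

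Theorem B follows the strategy of [DX] and [LW]: an obstruction that persists near a split bundle is combined with the Zariski openness of ampleness. Our obstruction is different from theirs. It is a maximum principle for a weight "with corners" in the sense of [DF], and it controls all eigenvalues but one.

We use the following elementary facts.

**Lemma 1.**

1. *$L$ is $q$-ample if the defining vanishing holds whenever $\mathcal F$ is a line bundle.*
2. *The restriction of a $q$-ample line bundle to a closed subvariety is $q$-ample.*
3. *If $L$ is $q$-ample, so is $L\boxtimes\mathcal O(1)$ on $X\times\mathbb P^k$, and $\nu(L\boxtimes\mathcal O(1))\ge\nu(L)$.*

*Proof.* Part (1) follows from [Ot, Lemma 2.1], and (2) is immediate from the definition. In (3), $q$-ampleness follows from (1) and the Künneth formula. The inequality follows by restricting metrics to $X\times\{\mathrm{pt}\}$. ∎

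## 2. Monomial ideals

All ideals in Sections 2 and 3 are nonzero, proper, squarefree monomial ideals. Such an ideal makes sense over any field $K$. Write $[N]=\{1,\dots,N\}$ and $t^\sigma=\prod_{i\in\sigma}t_i$ for $\sigma\subseteq[N]$.

We recall some standard facts from [MS, Ch. 1]. Let $F_\bullet$ be the minimal multigraded free resolution of $I\subset K[t_1,\dots,t_N]$. Its length is denoted $\operatorname{pd}_KI$. Choose homogeneous bases of the $F_a$. Each basis element $e$ has a squarefree degree $\sigma(e)\subseteq[N]$, called its *label*, and $t^{\sigma(e)}\in I$. The number of basis elements of $F_a$ with label $\sigma$ is
$$\beta^K_{a,\sigma}(I)=\dim\operatorname{Tor}_a(I,K)_\sigma .$$

Setting all $t_i=1$ gives a complex $W_\bullet$ of vector spaces with labelled bases, and an augmentation $W_0\to K$. By minimality, the differential of $e$ involves only basis elements whose labels are proper subsets of $\sigma(e)$.

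Let $W_\bullet(\rho)$ be the subcomplex spanned by the basis elements with label contained in $\rho$. It is isomorphic to the degree-$\rho$ part of $F_\bullet$. Hence
$$W_\bullet(\rho)\to K\ \text{ is a resolution if }t^\rho\in I,\qquad W_\bullet(\rho)=0\ \text{ if }t^\rho\notin I. \tag{2.1}$$

Let $\Delta(I)$ be the simplicial complex $\{\tau\subseteq[N]: t^{[N]\setminus\tau}\in I\}$. Hochster's formula [MS, Cor. 1.40] states that, for $t^\sigma\in I$,
$$\beta^K_{a,\sigma}(I)=\dim\widetilde H_{a-1}\big(\operatorname{link}_{\Delta(I)}([N]\setminus\sigma);K\big). \tag{2.2}$$

### Substitution

Let $J_1,\dots,J_N$ be ideals in pairwise disjoint sets of variables $Y_1,\dots,Y_N$, and let $R$ be the polynomial ring in all these variables. Put
$$J_\tau=\prod_{i\in\tau}J_iR,\qquad I[J_1,\dots,J_N]=\sum_{t^\tau\in I}J_\tau .$$
The latter is again a squarefree monomial ideal. The next lemma is Ayzenberg's formula for compositions of simplicial complexes [Ay], in the language of ideals. We include a proof.

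**Lemma 2.** *Let $\sigma_i\subseteq Y_i$, $\sigma=\bigsqcup_i\sigma_i$ and $\rho=\{i:\sigma_i\ne\emptyset\}$. As homologically graded vector spaces,*
$$\operatorname{Tor}_*(I[J_1,\dots,J_N],K)_\sigma\cong\operatorname{Tor}_*(I,K)_\rho\otimes\bigotimes_{i\in\rho}\operatorname{Tor}_*(J_i,K)_{\sigma_i}.$$

*Proof.* Consider the subcomplex $C_\bullet=\bigoplus_e e\otimes J_{\sigma(e)}$ of $W_\bullet\otimes_KR$. For a monomial $u\in R$, let $\tau(u)=\{i:u\in J_iR\}$. Since the sets $Y_i$ are disjoint, $u\in J_\tau$ if and only if $\tau\subseteq\tau(u)$. So the part of $C_\bullet$ in the degree of $u$ is $W_\bullet(\tau(u))$. Also $u\in I[J_1,\dots,J_N]$ if and only if $t^{\tau(u)}\in I$. By (2.1), $C_\bullet$ is a resolution of $I[J_1,\dots,J_N]$.

The Tor groups on the left are therefore computed by the total complex of $C_\bullet\otimes_R\mathrm{Kos}$, where $\mathrm{Kos}$ is the Koszul resolution of $K$. Filter this complex by the cardinality of the label. The differential of $C_\bullet$ strictly lowers the filtration. Thus the associated graded complex is the direct sum of the complexes $J_{\sigma(e)}\otimes_R\mathrm{Kos}$, each shifted by the homological degree of $e$.

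By the Künneth formula, the homology of $J_\tau\otimes_R\mathrm{Kos}$ is $\bigotimes_{i\in\tau}\operatorname{Tor}_*(J_i,K)$. As $J_i$ is proper, $\operatorname{Tor}_*(J_i,K)$ vanishes in multidegree zero. So this homology vanishes in multidegree $\sigma$ unless $\tau=\rho$. Only one step of the filtration can therefore have homology in multidegree $\sigma$, and that homology is the right-hand side. ∎

### Iterating Reisner's ideal

Let $\Delta$ be the six-vertex triangulation of $\mathbb{RP}^2$, with facets
$$123,\ 134,\ 145,\ 156,\ 126,\ 235,\ 346,\ 245,\ 356,\ 246 .$$
Let $\mathfrak r$ be the ideal in six variables with $\Delta(\mathfrak r)=\Delta$.

The complex $\Delta$ is acyclic over $\mathbb C$, and links of nonempty faces have dimension at most $1$. On the other hand, $H_2(\Delta;\mathbb F_2)\neq0$. By (2.2),
$$\beta^{\mathbb C}_{a,\rho}(\mathfrak r)\ne0\ \Longrightarrow\ a\le2\text{ and }|\rho|\le5,\qquad\text{while}\qquad\beta^{\mathbb F_2}_{3,[6]}(\mathfrak r)\ne0. \tag{2.3}$$

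**Proposition 3.** *For $n,q,p$ as in Theorem A, there is an ideal $I$ in $N=n+1$ variables with $\operatorname{pd}_{\mathbb C}I\le q$ and $\beta^{\mathbb F_2}_{p,[N]}(I)\ne0$.*

*Proof.* Let $I_0=(t_1,\dots,t_s)$, and let $I_j=\mathfrak r[I_{j-1},\dots,I_{j-1}]$, using six copies of $I_{j-1}$ in disjoint variables. Then $I_j$ is an ideal in $6^js$ variables. Define
$$q_0=p_0=s-1,\qquad q_j=2+5q_{j-1},\qquad p_j=3+6p_{j-1}.$$
We claim that $\operatorname{pd}_{\mathbb C}I_j\le q_j$ and $\beta^{\mathbb F_2}_{p_j,[6^js]}(I_j)\ne0$. For $j=0$ this follows from the Koszul resolution. The inductive step is Lemma 2 together with (2.3).

Solving the recursions gives $q_j=5^j(s-\frac12)-\frac12=q$ and $p_j=6^j(s-\frac25)-\frac35=p$. ∎

## 3. Line bundles on the permutohedral variety

Let $N\ge2$, $n=N-1$ and $T=(\mathbb C^*)^N/\mathbb C^*$. Let $X\supset T$ be the permutohedral variety. This is the smooth projective toric $n$-fold whose fan is cut out by the hyperplanes $x_i=x_l$ in $\mathbb R^N/\mathbb R(1,\dots,1)$.

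The variety $X$ maps birationally to $\mathbb P^{N-1}$. Let $H$ be the pullback of $\mathcal O(1)$, with its coordinate sections $z_1,\dots,z_N$. The toric charts $U_w\cong\mathbb C^n$ are indexed by the permutations $w$ of $[N]$. The coordinates on $U_w$ are $z_{w(i)}/z_{w(i+1)}$ for $1\le i\le n$, and $z_{w(N)}$ generates $H$ on $U_w$.

For $\emptyset\ne\sigma\subseteq[N]$ and an ideal $I$ in $N$ variables, define subsheaves of $H$ by
$$M_\sigma=\sum_{i\in\sigma}z_i\mathcal O_X,\qquad M_I=\bigcap_{t^\sigma\in I}M_\sigma .$$
On $U_{\mathrm{id}}$ we have $z_1\mathcal O\subset\dots\subset z_N\mathcal O$, so
$$M_\sigma=z_{\max\sigma}\mathcal O,\qquad M_I=z_c\mathcal O,\quad\text{where } c=\min\{i:t^{[i]}\in I\}. \tag{3.1}$$
The other charts are obtained by reordering the variables. Thus $M_\sigma$ and $M_I$ are line bundles, and $M_\sigma$ is globally generated.

The line bundle $A=\bigotimes_{i<l}M_{\{i,l\}}^{2}$ is ample, because its polytope is a permutohedron, whose normal fan is the fan of $X$. For $k\ge1$ put
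$$L_k=M_I^{kN}\otimes A .$$

The next lemma transfers the minimal resolution of $I$ to $X$, in the spirit of the relabelling of resolutions in [GPW].

**Lemma 4.** *Let $q=\operatorname{pd}_{\mathbb C}I$. For every $\ell\ge1$ there is an exact sequence*
$$0\to M_I^\ell\to\mathcal C^0\to\dots\to\mathcal C^q\to0$$
*in which every $\mathcal C^a$ is a direct sum of globally generated line bundles.*

*Proof.* Take $W_\bullet$ over $\mathbb C$, and put
$$\mathcal C^a=\bigoplus_{e}e^*\otimes M_{\sigma(e)}^\ell\ \subset\ W_a^*\otimes H^\ell,$$
where $e$ runs through the basis of $W_a$. The transposed differential enlarges labels, and $M_\sigma\subseteq M_\tau$ for $\sigma\subseteq\tau$. So $\mathcal C^\bullet$ is a subcomplex of $W^*_\bullet\otimes H^\ell$. The transposed augmentation maps $M_I^\ell$ into $\mathcal C^0$.

After reordering the variables, it suffices to check exactness on $U_{\mathrm{id}}$. Filter $H^\ell$ by $P_0=0$ and $P_i=z_i^\ell\mathcal O$ for $1\le i\le N$, and give the augmented complex the induced filtration. By (3.1), its $i$-th graded piece contains:

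* one copy of $P_i/P_{i-1}$ for each $e$ with $\sigma(e)\not\subseteq[i-1]$;
* one further copy, coming from $M_I^\ell$, exactly when $t^{[i-1]}\notin I$.

If $t^{[i-1]}\notin I$, this graded piece is $P_i/P_{i-1}$ tensored with the dual of the augmented complex $W_\bullet\to\mathbb C$. If $t^{[i-1]}\in I$, it is $P_i/P_{i-1}$ tensored with the dual of $W_\bullet/W_\bullet([i-1])$. Both complexes are exact by (2.1). ∎

**Theorem 5.** *Let $I$ be an ideal in $N$ variables.*

1. *For every $k\ge1$, the line bundle $L_k$ is $(\operatorname{pd}_{\mathbb C}I)$-ample.*
2. *Suppose that $\beta^K_{p,[N]}(I)\ne0$ for some field $K$ and some $p\ge2$. Then $\nu(L_k)\ge p$ for all sufficiently large $k$.*

*Proof of (1).* Let $\mathcal F$ be coherent. By Fujita's vanishing theorem [La, Thm. 1.4.35], there is $m_0$ such that $H^i(X,\mathcal F\otimes A^m\otimes P)=0$ for all $i>0$, all $m\ge m_0$ and all nef line bundles $P$.

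Take $\ell=kNm$ in Lemma 4. A bounded exact sequence of vector bundles is locally split, so it stays exact after tensoring with $\mathcal F\otimes A^m$. For $m\ge m_0$ we obtain a right resolution of $\mathcal F\otimes L_k^m$ of length $\operatorname{pd}_{\mathbb C}I$ by sheaves with no higher cohomology. This gives the required vanishing.

*Proof of (2).* All homology groups have coefficients in $K$. Let $V=\{x\in\mathbb R^N:\sum x_i=0\}$, and define $\operatorname{Log}:T\to V$ by
$$x_i=\log|z_i|-\frac1N\sum_l\log|z_l| .$$
There is a diffeomorphism $T\cong V\times(S^1)^n$ under which $\operatorname{Log}$ is the first projection. Define positively homogeneous functions on $V$ by
$$g(x)=\min_{t^\sigma\in I}\ \max_{i\in\sigma}x_i,\qquad G_k(x)=kN\,g(x)+\sum_{i<l}|x_i-x_l| .$$

**Step 1: a nonzero cycle in $\Omega=\{g<0\}$.** The open cone $\Omega$ is the union of the convex open sets
$$\Omega_\sigma=\{x\in V:x_i<0\text{ for all }i\in\sigma\},\qquad t^\sigma\in I,\quad\sigma\ne[N].$$
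The complex $\Delta(I)$ is the union of the simplices on $[N]\setminus\sigma$, for the same $\sigma$. In either cover, a subfamily has nonempty intersection exactly when the union of its sets $\sigma$ is not $[N]$. The nonempty intersections are contractible. By the nerve theorem, $\Omega$ is homotopy equivalent to $\Delta(I)$.

By (2.2), there is a singular $(p-1)$-cycle $\xi$ with nonzero class in $H_{p-1}(\Omega)$. Its support is compact, so $G_k<0$ on it for all sufficiently large $k$. Fix such a $k$, and let $h$ be any metric on $L_k$.

**Step 2: the weight of $h$.** Over $T$, the bundle $L_k$ is trivialized by the section
$$\zeta=(z_1\cdots z_N)^k\prod_{i<l}z_iz_l .$$
Put $\varphi=-\log|\zeta|_h$, so that $\Theta_h=2\sqrt{-1}\,\partial\bar\partial\varphi$ on $T$. We claim that there is a constant $C$ with
$$|\varphi-G_k\circ\operatorname{Log}|\le C\quad\text{on }T. \tag{3.2}$$

To see this, give $M_I|_T$ and $M_{\{i,l\}}|_T$ the respective continuous norms
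$$\|v\|=\frac{|v|}{\min_{t^\sigma\in I}\max_{i\in\sigma}|z_i|},\qquad\|v\|=\frac{|v|}{\max(|z_i|,|z_l|)} .$$
For the induced norm on $L_k|_T$ we have $-\log\|\zeta\|=G_k\circ\operatorname{Log}$.

The torus is covered by the finitely many compact unit polydiscs $\{|z_{w(1)}|\le\dots\le|z_{w(N)}|\}\subset U_w$. At points of $T$ in such a polydisc, the local generators given by (3.1) have norm $1$. The $h$-norm of the resulting generator of $L_k$ is bounded above and below by positive constants on the polydisc. This proves (3.2).

**Step 3: Morse theory.** Suppose that $\Theta_h$ has at most $p-1$ negative eigenvalues at every point.

Dilating $\xi$ does not change its class in $\Omega$, so we may assume that $G_k<-2C-2$ on its support. Consider the $(n+p-1)$-cycle $Z=\xi\times(S^1)^n$. By the Künneth formula, its class in $\operatorname{Log}^{-1}(\Omega)$ is nonzero. Its class in $T$ is zero, because $n+p-1>n$.

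By (3.2), $\varphi<-C-2$ on the support of $Z$. Choose $\eta>0$ so small that
$$\varphi_\eta=\varphi+\eta\,|\!\operatorname{Log}|^2$$
is also less than $-C-2$ there. By (3.2) and the linear growth of $G_k$, the function $\varphi_\eta$ is an exhaustion of $T$. Since $|\!\operatorname{Log}|^2$ is strictly plurisubharmonic, the Levi form of $\varphi_\eta$ has at least $n-p+1$ positive eigenvalues everywhere.

Morse functions are dense in the strong $C^2$ topology. So there is a Morse exhaustion $\psi$ of $T$ with the same Levi property and with $|\psi-\varphi_\eta|<1$.

At a critical point of $\psi$, take a complex subspace of dimension $n-p+1$ on which the Levi form is positive. On it the real Hessian satisfies $\operatorname{Hess}(v)+\operatorname{Hess}(Jv)>0$ for $v\neq0$, where $J$ is the complex structure. If the Hessian is nonpositive on a real subspace of this space, it is positive on the image of that subspace under $J$. Hence the Hessian has at least $n-p+1$ positive eigenvalues, and the Morse index is at most $n+p-1$.

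Choose a regular value $b$ with $\max_Z\psi<b<-C-1$, and put $S=\{\psi\le b\}$. On $S$ we have $\varphi<-C$. Hence $G_k\circ\operatorname{Log}<0$ on $S$, and so $g\circ\operatorname{Log}<0$ there. Thus
$$\operatorname{supp}Z\subset S\subset\operatorname{Log}^{-1}(\Omega).$$

Up to homotopy, $T$ is obtained from $S$ by attaching cells of dimension at most $n+p-1$ [Mi, §3]. Therefore $H_{n+p}(T,S)=0$, and $H_{n+p-1}(S)\to H_{n+p-1}(T)$ is injective. It follows that $Z$ bounds in $S$, hence in $\operatorname{Log}^{-1}(\Omega)$. This is a contradiction. ∎

**Proof of Theorem A.** Apply Theorem 5, with $K=\mathbb F_2$, to the ideal of Proposition 3. ∎

**Proof of Corollary A.** (1) Let $j\ge1$ be the largest integer with $5^j\le2q+1$, and take $s=1$. The line bundle of Theorem A is $\frac{5^j-1}2$-ample, hence $q$-ample. It satisfies
$$\nu(L)\ge\frac35(6^j-1)\ge\frac{6^{j+1}}{12}>\frac{(2q+1)^\gamma}{12}>\frac{q^\gamma}6 .$$

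(2) Choose $j\ge1$ with $(5/6)^j\le\varepsilon$, and put $C_\varepsilon=2\cdot6^j$. For $n<6^j$, take $\mathcal O(1)$ on $\mathbb P^n$.

Otherwise, apply Theorem A with $s=\lfloor n/6^j\rfloor$. Its variety has dimension $n'=6^js-1$, where $0<n-n'\le6^j$. Its line bundle is $q$-ample with $q\le5^js\le\varepsilon n$, and has $\nu\ge n'-\frac25 6^j\ge n-C_\varepsilon$. Take the product with $\mathbb P^{n-n'}$ and use Lemma 1(3). ∎

**Remark.** At the cost of one more dimension, the line bundle in Theorem A can be taken to be big. Replace $I$ by $t_0I$, where $t_0$ is a new variable. This only adds the element $0$ to every label in the resolution, so Theorem 5 gives the same $q$ and $p$. Now $z_0$ is a section of $M_{t_0I}$, so $L_k$ is the tensor product of an effective and an ample line bundle.

## 4. Proof of Theorem B

Put $r=q+1$, $d=2r-1$ and $B=(\mathbb P^1)^r$. Write $\mathcal O_i(a)$ for the pullback of $\mathcal O(a)$ from the $i$-th factor, and put $P=\bigotimes_i\mathcal O_i(1)$. We omit pullbacks from $B$ in the notation.

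### Step 1: an ample deformation of a split bundle

On $\mathbb P^1$ there is an exact sequence $0\to\mathcal O(-1)^d\to\mathcal O^{d+1}\to\mathcal O(d)\to0$. Summing its pullbacks gives
$$0\to\mathcal K\xrightarrow{\ \Phi_0\ }U\otimes\mathcal O_B\to E_0\to0,$$
where
$$\mathcal K=\bigoplus_{i=1}^r\mathcal O_i(-1)^d,\qquad \dim U=r(d+1),\qquad E_0=\bigoplus_{i=1}^r\mathcal O_i(d).$$
The fibrewise injective maps $\Phi\in\operatorname{Hom}(\mathcal K,U\otimes\mathcal O_B)$ thus form a nonempty Zariski open set. Their cokernels $E_\Phi$ are vector bundles of rank $r$.

**Lemma 6.** *For general $\Phi$, the bundle $E_\Phi$ is ample.*

*Proof.* The line bundle $\mathcal O(1)$ on $\mathbb P(E_\Phi^*)\subset B\times\mathbb P(U^*)$ is pulled back from $\mathbb P(U^*)$. So it suffices to show that the projection $\mathbb P(E_\Phi^*)\to\mathbb P(U^*)$ is finite.

Giving $\Phi$ is the same as giving a linear map
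$$U^*\to(\mathbb C^{d\times2})^r,\qquad y\mapsto(\Phi^1(y),\dots,\Phi^r(y)).$$
The functional $y$ annihilates the image of $\Phi$ at $([b_1],\dots,[b_r])\in B$ exactly when $\Phi^i(y)b_i=0$ for all $i$. Hence the fibre over $[y]$ is $\prod_i\mathbb P(\ker\Phi^i(y))$.

This fibre has positive dimension only if all the matrices $\Phi^i(y)$ have rank at most one and at least one of them is zero. Such tuples of matrices form a closed cone $\Sigma$ of dimension $(r-1)(d+1)$. Since $d=2r-1$, its codimension is
$$2dr-(r-1)(d+1)=r(d+1)>\dim\mathbb P(U^*).$$

For fixed $y\ne0$, the linear map $\Phi\mapsto(\Phi^i(y))_i$ is surjective. So the pairs $(\Phi,[y])$ with $(\Phi^i(y))_i\in\Sigma$ form a set of dimension smaller than that of the space of all $\Phi$. A general $\Phi$ therefore admits no such $y$. ∎

Fix a general $\Phi_1$, and put $\Phi_t=(1-t)\Phi_0+t\Phi_1$. Let $D\subset\mathbb C$ be the Zariski open set on which $\Phi_t$ is fibrewise injective. It contains $0$ and $1$. The cokernels $E_t$ form a vector bundle $\mathcal E$ on $B\times D$.

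Choose an integer $e\ge1$ such that $\mathcal O(e)\otimes P^{-1}$ is ample on $\mathbb P(E_1^*)$. Ampleness is Zariski open in proper families [La, Thm. 1.2.17]. Therefore
$$\mathcal O(e)\otimes P^{-1}\text{ is ample on }\mathbb P(E_t^*)\text{ for all but finitely many }t\in D. \tag{4.1}$$
It is essential below that $e$ does not depend on $t$.

Let $\mathcal X=\mathbb P(\mathcal E)$, with tautological line subbundle $\Lambda\subset\mathcal E$. The map $\mathcal X\to D$ is smooth and proper, and its fibres $X_t=\mathbb P(E_t)$ have dimension $2q+1$. Define
$$L_t=(\Lambda^e\otimes P^{-1})|_{X_t}.$$

### Step 2: $L_t$ is $q$-ample for $t$ as in (4.1)

Let $\pi:X_t\to B$ be the projection. For $l\ge r$, the only nonzero direct image of $\Lambda^l$ is
$$R^q\pi_*\Lambda^l=\operatorname{Sym}^{l-r}E_t\otimes\det E_t .$$
Every line bundle on $X_t$ has the form $\Lambda^a\otimes G$, with $G$ a line bundle on $B$. For $m\gg0$, the Leray spectral sequences of the two projective bundles give
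$$
\begin{aligned}
H^i(X_t,L_t^m\otimes\Lambda^a\otimes G)
&=H^{i-q}\big(B,\operatorname{Sym}^{em+a-r}E_t\otimes\det E_t\otimes P^{-m}\otimes G\big)\\
&=H^{i-q}\big(\mathbb P(E_t^*),(\mathcal O(e)\otimes P^{-1})^m\otimes\mathcal O(a-r)\otimes\det E_t\otimes G\big).
\end{aligned}
$$
By (4.1) and Serre vanishing, this is zero for $i>q$ and $m\gg0$. By Lemma 1(1), $L_t$ is $q$-ample.

### Step 3: the curvature obstruction

**Lemma 7.** *For all sufficiently small $|t|$ and every closed connected complex submanifold $Y\subseteq X_t$, we have $\nu(L_t|_Y)\ge\dim Y-1$.*

*Proof.* Give $\mathcal O_i(1)$ the Fubini–Study metric, with curvature $\omega_i$, and put $\omega=\sum_i\omega_i$. Choose a metric on $\mathcal E$, and let $\Theta_t$ be the curvature of the induced metric on $\Lambda|_{X_t}$. These choices give a reference metric on $L_t$ with curvature $e\Theta_t-\omega$.

The form $\Theta_0$ is negative definite on the fibres of $X_0\to B$, and $\omega$ is the pullback of a Kähler form on $B$. So we may fix $\delta\in(0,1)$ such that $\delta\Theta_0-\omega$ is negative definite on $X_0$.

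The components of the inclusion $\Lambda|_{X_0}\subset\bigoplus_i\mathcal O_i(d)$ are holomorphic sections $s_i$ of $\Lambda^{-1}\otimes\mathcal O_i(d)$ on $X_0$. They have no common zero. Extend them to $C^\infty$ sections on $\mathcal X$. By properness, there is $c>0$ such that $\max_i|s_i|>c$ on $X_t$ for all small $|t|$.

On $X_t\cap\{s_i\ne0\}$ define
$$u_i=(e-\delta)\log|s_i|^2,\qquad\theta_{i,t}=e\Theta_t-\omega-\sqrt{-1}\,\partial\bar\partial u_i .$$
On $X_0$ the section $s_i$ is holomorphic, so $\sqrt{-1}\,\partial\bar\partial\log|s_i|^2=\Theta_0-d\cdot\omega_i$ away from its zeros. Hence
$$\theta_{i,0}=(\delta\Theta_0-\omega)+(e-\delta)\,d\cdot\omega_i .$$
Since $\omega_i$ has rank one, $\theta_{i,0}$ is negative definite on a complex hyperplane in each tangent space.

Being negative definite on some hyperplane is an open condition, and the set $\{|s_i|\ge c\}\subset\mathcal X$ is proper over $D$. So, for all small $|t|$ and all $i$,
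$$\theta_{i,t}\text{ is negative definite on a hyperplane at each point of }X_t\cap\{|s_i|\ge c\}. \tag{4.2}$$

Fix such a $t$, and let $h$ be any metric on $L_t|_Y$. Write $h$ as the reference metric times $\exp(-f)$, where $f\in C^\infty(Y,\mathbb R)$. The continuous function $f+\max_iu_i$ attains its maximum on $Y$ at some point $y$. Choose $i$ with $u_i(y)=\max_lu_l(y)$.

Then $|s_i(y)|>c$, and the function $f+u_i$ is smooth near $y$ and has a local maximum at $y$. Thus $\sqrt{-1}\,\partial\bar\partial(f+u_i)\le0$ on $T_yY$, and
$$\Theta_h(y)=(e\Theta_t-\omega)|_{T_yY}+\sqrt{-1}\,\partial\bar\partial f(y)\ \le\ \theta_{i,t}|_{T_yY}.$$
By (4.2), the right-hand side is negative definite on a subspace of codimension at most one in $T_yY$. So $\Theta_h(y)$ has at least $\dim Y-1$ negative eigenvalues. ∎

### Step 4: conclusion

Choose $t$ small enough for Lemma 7 and outside the finite exceptional set in (4.1).

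If $n\le2q+1$, let $Y\subseteq X_t$ be a smooth $n$-dimensional complete intersection of very ample divisors, with $Y=X_t$ when $n=2q+1$. By Step 2 and Lemma 1(2), $L_t|_Y$ is $q$-ample. By Lemma 7, $\nu(L_t|_Y)\ge n-1$.

If $n>2q+1$, take $L_t\boxtimes\mathcal O(1)$ on $X_t\times\mathbb P^{n-2q-1}$. By Lemmas 1(3) and 7, it is $q$-ample and has $\nu\ge2q$. This proves Theorem B. ∎

## 5. A remaining question

We do not know whether there is a function $f$, independent of the dimension, such that $q$-ample implies $f(q)$-positive. The results above show that any such function satisfies $f(q)\ge\max(2q,\,q^\gamma/6)$. By Theorem 5, no such function exists if there are squarefree monomial ideals whose projective dimensions are bounded over $\mathbb C$ and unbounded over other fields.
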